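\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Asymptotic expansion for high-dimensional vectors on Wiener chaos beyond the central limit regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain asymptotic expansions for vectors of Wiener polynomials whose dimension may be so large that the central limit theorem fails. We assume an operator norm version of the fourth moment condition, with a small parameter $\e$, and we allow the dimension to be any power of $1/\e$. The total variation distance between two such vectors, neither of which has to be close to a Gaussian, is then governed by the Euclidean distance between finitely many of their cumulant tensors. The bounds are two-sided, their constants do not depend on the dimension, and the limiting profile is explicit. We deduce Cornish--Fisher expansions of every order with their exact error, and we show that the density is, with high probability, close to the exponential of a polynomial. For Wishart matrices and tensors the results hold to within an arbitrarily small power of the threshold at which the density ceases to exist.
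\end{abstract}

{\bf 2020 AMS Classification Numbers:} 60F05, 60H07, 62E17, 60B20

\section{Introduction}

An asymptotic expansion describes a probability distribution by means of a few cumulants, with more precision than its Gaussian limit provides. Here we study such expansions for random vectors of large dimension on the Wiener space. In fixed dimension, the Gaussian limit is characterized by the Fourth Moment Theorem of \cite{NuPe}, \cite{PeTu}.

\begin{theorem}
Fix $q\geq 2$ and $d\geq 1$. Let $F_n=(I_q(f_n^{(1)}),\ldots,I_q(f_n^{(d)}))$ have identity covariance matrix. The following are equivalent:
\begin{enumerate}
\item $F_n$ converges in law to a standard Gaussian vector;
\item the fourth cumulant of every component tends to zero;
\item $\|f_n^{(a)}\otimes_r f_n^{(a)}\|\to0$ for all $a$ and all $1\leq r\leq q-1$.
\end{enumerate}
\end{theorem}

Tudor and Yoshida \cite{TY1} found the second order term of the density of $F_n$, assuming that $F_n$ converges jointly with its renormalized Stein--Malliavin matrix. They treated higher orders in \cite{TY2}. The theory in fixed dimension is now well developed. Optimal rates are given in \cite{NP3}, \cite{CCL}, the densities converge with all their derivatives \cite{HMP}, and expansions of every order hold in total variation without structural assumptions \cite{MPS} (see \cite{Ma} for sums of chaoses).

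All these results write the law as a small perturbation of the Gaussian law. In high dimension this is often impossible. A normalized $p\times p$ Wishart matrix with $n$ degrees of freedom is a vector in the second chaos. It is asymptotically Gaussian if $n\gg p^3$, but asymptotically singular to the Gaussian if $n\ll p^3$ (\cite{BDER}, \cite{JL}, \cite{RR}). Gaussian regimes for correlated matrices and for tensors are studied in \cite{NZ}, \cite{Mi}, \cite{DK}.

Much less is known on the other side of the threshold. Ch\'etelat and Wells \cite{CW} found a sequence of approximations of the Wishart law, valid for $n\gg p^2$, $n\gg p^{5/3}$, and so on. Katsevich and Katsevich \cite{KK} approximate densities of Laplace type, beyond their Gaussian regime, by polynomial images of a Gaussian vector (see also \cite{Ka} for the saddle point method). The works \cite{CW} and \cite{KK} are the closest to ours, and both start from an explicit density. A general vector on Wiener chaos has no explicit density, and from order three on it has no exponential moments.

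Our purpose is to construct the expansion in this regime for general vectors in a finite sum of Wiener chaoses. The main assumption involves a number $\e(F)$. For $F=I_q(f)$ with identity covariance it is comparable, when small, to
$$\max_{1\leq r\leq q-1}\Big\|\sum_{a=1}^d f^{(a)}\otimes_r f^{(a)}\Big\|_{op}^{1/2}.$$
Thus the Hilbert norms in the Fourth Moment Theorem are replaced by operator norms. For the Wishart matrix, $\e(F)$ is of order $\sqrt{p/n}$.

Let $F$ and $F'$ be two vectors of degree at most $q$ with $\e(F),\e(F')\leq\e$ and $d\leq\e^{-A}$, where $A$ is arbitrary. Denote by $\kappa_m$ the cumulant tensor of order $m$ and put
\begin{equation}\label{delta}
\Delta^2=\sum_{m=2}^{M}\frac{1}{m!}\|\kappa_m(F')-\kappa_m(F)\|^2,\qquad M=2A(q+1).
\end{equation}
Our main result (Theorem \ref{main}) is that
\begin{equation}\label{two}
c\min(1,\Delta)-C\e^A\leq d_{TV}(F,F')\leq C(\Delta+\e^A)
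\end{equation}
and
\begin{equation}\label{profile}
\big|d_{TV}(F,F')-\big(2\Phi(\Delta/2)-1\big)\big|\leq C\e\log^M(1/\e).
\end{equation}
Here $\Phi$ is the standard normal distribution function, and $c,C>0$ depend only on $q$ and $A$. Both vectors may be at distance almost one from the Gaussian law, and they may belong to different chaoses. The general comparison results between two non-Gaussian Wiener functionals that we know concern a fixed dimension and bound $d_{TV}$ by a power of a weaker distance (see \cite{KZ} and its references).

Two expansions follow. For every $K$ there is a polynomial map $T_K$, built from the cumulants of $F$ of order at most $K$, such that the distance between $F$ and the image of a Gaussian vector under $T_K$ is given by the norm of the omitted cumulants (Theorem \ref{cf}). Moreover, on a set of almost full probability, the density of $F$ is the exponential of a polynomial, up to a relative error which is any prescribed power of $\e$ (Theorem \ref{dens}).

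As in \cite{TY1}, the proof rests on an interpolation and on integration by parts. The usual path $F\cos\theta+F'\sin\theta$ cannot be used, since its midpoint may be almost singular to both endpoints even when $F$ and $F'$ have the same law. We correct it by a Newton scheme, so that the cumulants move along the segment from those of $F$ to those of $F'$. Iterated polynomial corrections go back to Cornish and Fisher and are used in \cite{Da}, \cite{KK}. Here they are applied around a non-Gaussian law and are controlled in operator norms, so that no step loses a power of $d$.

Section 2 contains the assumptions and the notation. In Section 3 we estimate the cumulants and show how to prescribe them. Section 4 is devoted to the interpolation, and the main theorems are proved in Section 5. Section 6 treats Hermite variations and Wishart matrices, and shows that the range of validity is essentially optimal.

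\section{Assumptions and notation}

Let $H$ be a real separable Hilbert space and $(W(h),h\in H)$ an isonormal process. The operators $D$, $\delta$, $L$ and the multiple integrals $I_j$ are recalled in the Appendix. We enlarge $H$ whenever independent vectors are needed, and we realize them on orthogonal subspaces. A \emph{Wiener polynomial} with values in a Hilbert space $\mathcal K$ is a finite sum $R=\sum_j I_j(r_j)$ with kernels $r_j\in\mathcal K\otimes H^{\odot j}$.

\subsection{The main assumptions}

Our tensors belong to tensor products of copies of $\R^d$ and $H$. We call the factors \emph{outer legs} and \emph{inner legs} respectively. The Hilbert norm of a tensor $a$ is $\|a\|$. If $J$ is a set of legs, $\|a\|_J$ is the norm of $a$ viewed as an operator from the legs in $J$ to the remaining legs. It is unchanged when $J$ is replaced by its complement.

Let $F=\sum_{j=1}^qI_j(f_j)$ take values in $\R^d$, so that $f_j$ has one outer leg and $j$ inner legs. Its Stein--Malliavin matrix $\Lambda(F)$ has the entries
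$$\Lambda_{a,b}=\langle DF^{(a)},D(-L)^{-1}F^{(b)}\rangle_H .$$
We write $N=N(F)=\Lambda(F)-I$ and define $\e(F)=\max(\e_1(F),\e_2(F))$, where
\begin{align*}
\e_1(F)&=\max\{\|f_j\|_J:\ J\mbox{ is a set of inner legs},\ 1\leq|J|\leq j-1,\ j\leq q\},\\
\e_2(F)^2&=\max\big(\|\E NN^T\|_{op},\|\E N^TN\|_{op}\big).
\end{align*}
The maximum of the empty set is zero. Fix integers $q\geq1$, $A\geq2$ and a number $0<\e\leq\frac12$. We consider the following assumptions.

\begin{description}
\item[{[C1]}] $F$ is a centered $\R^d$-valued Wiener polynomial of degree at most $q$, and $\e(F)\leq\e$.
\item[{[C2]}] $d\leq\e^{-A}$.
\end{description}

Condition [C2] is in force throughout. It remains true when $A$ is increased, so an error of order $\e^A$ can be made any fixed power of $\e$.

For a vector in a single chaos with identity covariance, only $\e_1$ has to be checked (Lemma \ref{reg}). For mixed orders $\e_2$ is needed. Indeed, if $X$ is standard Gaussian in $\R^k$, the vector $(X,(|X|^2-k)/\sqrt{2k})$ has identity covariance and $\e_1=(2k)^{-1/2}$, but its law is singular.

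\subsection{Notation}

\begin{itemize}
\item We write $x\lesssim y$ or $x=O(y)$ for $|x|\leq Cy$. The constant may depend on $q$, $A$, on the orders and degrees under consideration, and on the constants in the hypotheses of the statement. It never depends on $d$, $\e$, $H$ or the kernels. An integer with such a dependence is called \emph{bounded}. All Wiener polynomials below have bounded degree.

\item A centered $\R^d$-valued Wiener polynomial $G$ is \emph{regular} if $\e(G)\lesssim\e$.

\item If $a$ has at least two legs, $\tn a$ is the maximum of $\|a\|_J$ over all nonempty proper sets $J$ of legs. Symmetrization does not increase this norm. We have $\tn a\leq\|a\|$, and $\|a\|\leq\sqrt d\,\tn a$ if $a$ has an outer leg. For a Wiener polynomial, $\tn R$ is the maximum over its kernels, and $\|R\|_r=(\E\|R\|^r)^{1/r}$.

\item $a\cdot b$ denotes a contraction of two tensors along a nonempty set of shared legs. The other legs are \emph{free}.

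\item $\kappa(R,G^k)$ is the joint cumulant tensor of $R$ and $k$ copies of $G$, with $\kappa(R,G^0)=\E R$. Thus $\kappa_m(G)=\kappa(G,G^{m-1})$.

\item $Z$ is a standard Gaussian vector in $\R^d$, independent of the vectors already introduced, and $\sigma=\e^{3A}$. Finally, $d_{TV}(F,F')=\sup_B|\PP(F\in B)-\PP(F'\in B)|$.
\end{itemize}

\section{Asymptotic behavior of the cumulants}

The estimates of this section rest on an elementary lemma. Bounds of this kind for networks of matrices appear in \cite{MS}.

\begin{lemma}\label{tens}
Let $J_0$ be the set of shared legs in $a\cdot b$.
\begin{enumerate}
\item[(i)] If $b$ has a free leg, then $\|a\cdot b\|\leq\|a\|\,\|b\|_{J_0}\leq\|a\|\,\tn b$.
\item[(ii)] Split the free legs into $J$ and $J'$, where $J$ contains a leg of $a$ and $J'$ contains a leg of $b$. Then $\|a\cdot b\|_J\leq\|a\|_{J\cap a}\|b\|_{J'\cap b}$.
\item[(iii)] If both $a$ and $b$ have a free leg, then $\tn{a\cdot b}\leq\tn a\,\tn b$.
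\end{enumerate}
\end{lemma}
\pf The first point is the ideal property of the Hilbert--Schmidt norm. In (ii), the operator defined by $a\cdot b$ is the composition of two maps, each tensored with an identity. The first is $a$, from $J\cap a$ to $(J'\cap a)\cup J_0$. The second is $b$, from $J_0\cup(J\cap b)$ to $J'\cap b$. In (iii), any nontrivial split separates some free leg of $a$ from some free leg of $b$, so (ii) applies. \qed

Suppose that the Wiener polynomial $P$ takes values in tensors with two legs, one of which is contracted with a leg of $R$. By (i) and the product formula,
\begin{equation}\label{mult}
\|P\cdot R\|_2\lesssim\tn P\,\|R\|_2 .
\end{equation}
Consider next a connected diagram whose vertices are kernels with one outer leg each. We can add the vertices one at a time, each being adjacent to an earlier one, and the outer legs stay free. By (iii), the norm $\tn{\cdot}$ of the diagram is at most the product of the norms of its vertices. In particular, for centered $\R^d$-valued Wiener polynomials and $m\geq2$,
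\begin{equation}\label{joint}
\tn{\kappa(U_1,\ldots,U_m)}\lesssim\tn{U_1}\cdots\tn{U_m}.
\end{equation}

\begin{lemma}\label{reg}
Let $G$ be regular. Then $\tn G\lesssim1$ and $\tn{N(G)}\lesssim\e$. The following vectors are also regular:
\begin{enumerate}
\item[(i)] $G+U$, if $U$ is centered and $\tn U\lesssim\e$;
\item[(ii)] $G\cos\theta+G'\sin\theta$, uniformly in $\theta$, if $G'$ is regular and realized on an orthogonal subspace;
\item[(iii)] every vector in a single chaos with identity covariance and $\e_1\lesssim\e$.
\end{enumerate}
\end{lemma}
\pf The covariance of $G$ is $I+\E N$, and $\|\E N\|_{op}\leq\e_2(G)$. Hence the split which isolates the outer leg of a kernel of $G$ has bounded norm. The other splits are controlled by $\e_1(G)$, so $\tn G\lesssim1$.

Let $N_l$ be the kernels of $N$. By the isometry, $\E NN^T$ is the sum over $l$ of $l!$ times the Gram matrix of $N_l$ along its first outer leg. The same holds for $\E N^TN$ and the second outer leg. So the splits of $N_l$ which isolate an outer leg have norm at most $\e_2(G)$, and conversely $\e_2(G)\lesssim\tn N$.

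Let $(J,J')$ be any other split. The kernel $N_l$ is a linear combination, with bounded coefficients, of contractions $a\cdot b$ of two kernels of $G$ along inner legs. In each case below, Lemma \ref{tens}(ii) gives one factor at most $\e_1(G)$ and one bounded factor.
\begin{itemize}
\item Both outer legs are on the same side, say in $J$. Then $J'$ meets one of the two tensors, say $b$, in a nonempty proper set of inner legs.
\item The outer leg of $a$ is in $J$, that of $b$ is in $J'$, and $J$ contains an inner leg of $a$. Then the complement of $J\cap a$ in $a$ is a nonempty proper set of inner legs. The case where $J'$ contains an inner leg of $b$ is symmetric.
\item Otherwise, since both sides contain inner legs, $J'\cap a$ and $J\cap b$ are nonempty proper sets of inner legs. We exchange the roles of $a$ and $b$.
\end{itemize}
This proves $\tn{N(G)}\lesssim\e$.

For (i), Lemma \ref{tens}(iii) gives $\tn{N(G+U)-N(G)}\lesssim\e$. In (ii), the matrix $N$ equals $N(G)\cos^2\theta+N(G')\sin^2\theta$. In both cases $\e_1$ is bounded by the triangle inequality. In (iii) we have $N_0=0$, and in the other kernels both $a$ and $b$ keep an inner leg. The second case above then also covers the splits which isolate an outer leg. \qed

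Given $G$, we put $\Gamma R=\langle D(-L)^{-1}R,DG\rangle_H$. This operator adds one outer leg to $R$. Its iterates are the Gamma factors of \cite{NP2}, \cite{NN}. Let $\psi$ be a polynomial, or a smooth function which is bounded together with its derivatives. Iterating (\ref{cov}) gives
\begin{equation}\label{expan}
\E[R\psi(G)]=\sum_{k<\nu}\frac1{k!}\,\kappa(R,G^k)\cdot\E\nabla^k\psi(G)+\E[\Gamma^\nu R\cdot\nabla^\nu\psi(G)].
\end{equation}
Here we used that $\kappa(R,G^k)/k!$ is the symmetrization of $\E\Gamma^kR$ in its last $k$ legs. To see this, take $\psi(y)=e^{{\tt i}\langle t,y\rangle}$ in the iterated formula and expand $\E[R\psi(G)]/\E\psi(G)$ at $t=0$.

\begin{lemma}\label{gam}
Let $G$ be regular, of degree at most $Q$. For every Wiener polynomial $R$ and every $k\geq0$,
\begin{equation}\label{decay}
\|\Gamma^kR\|_2\lesssim\e^{(k-\deg R)_+/(Q+1)}\|R\|_2 .
\end{equation}
Moreover $\tn{\kappa_2(G)-I}\lesssim\e$ and, for $m\geq3$,
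\begin{equation}\label{cum}
\tn{\kappa_m(G)}\lesssim\e,\qquad\|\kappa_m(G)\|\lesssim\sqrt d\,\e^{\frac{m}{Q+1}-1}.
\end{equation}
\end{lemma}
\pf A kernel of $\Gamma^kR$ is a combination of tensors obtained from a kernel of $R$ in $k$ steps. Each step is a contraction with a kernel $g_j$ of $G$ along $r\geq1$ inner legs. We apply Lemma \ref{tens}(i). If $r<j$, the Hilbert norm is multiplied by $O(\e)$ and the number of inner legs grows by at most $Q$. If $r=j$, the norm is multiplied by $O(1)$ and the number of inner legs drops by at least one. If there are $l$ steps of the first kind, then $\deg R+lQ-(k-l)\geq0$. This proves (\ref{decay}).

Taking $R=G$ and $k=m-1$ gives the second bound in (\ref{cum}). For the first one, $\Gamma$ annihilates constants, so $\Gamma^{m-1}G=\Gamma^{m-2}N^T$ for $m\geq3$. We conclude by Lemmas \ref{reg} and \ref{tens}(iii). Finally $\kappa_2(G)-I=\E N$. \qed

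The role of the Hermite polynomials will be played by the Appell polynomials $\cH_m=\cH_m^G$ of $G$ (see \cite{GS}). These are the symmetric tensors defined by the formal series
\begin{equation}\label{appell}
\sum_{m\geq0}\frac1{m!}\langle\cH_m(y),t^{\otimes m}\rangle=e^{\langle t,y\rangle-K_G(t)},\qquad K_G(t)=\sum_{m\geq2}\frac1{m!}\langle\kappa_m(G),t^{\otimes m}\rangle .
\end{equation}
They satisfy $\E\cH_m(G)=0$ for $m\geq1$. The next lemma says that they are almost orthogonal, although $G$ may be far from Gaussian.

\begin{lemma}\label{app}
Let $G$ be regular and let $v$ be a symmetric tensor with $m$ outer legs.
\begin{enumerate}
\item[(i)] If $m\geq2$, the centered vector $U=v\cdot\cH_{m-1}(G)$ satisfies $\tn U\lesssim\tn v$ and
$$\tn{\kappa(U,G^k)-(m-1)!\,v\,1_{k=m-1}}\lesssim\e\tn v,\qquad k\geq1 .$$
\item[(ii)] The random variable $S=\langle v,\cH_m(G)\rangle$ satisfies
$$\|\kappa(S,G^k)-m!\,v\,1_{k=m}\|\lesssim\e\|v\|,\qquad k\geq0,$$
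and $\E[S\langle w,\cH_k(G)\rangle]=\langle\kappa(S,G^k),w\rangle$ for symmetric $w$. In particular $\|S\|_2\lesssim\|v\|$.
\item[(iii)] If $m\geq2$, every kernel $a$ of $S$ of order at least two satisfies $\tn a\lesssim\tn v+\e\|v\|$.
\end{enumerate}
\end{lemma}
\pf We begin with the cumulants. By (\ref{appell}), the exponential generating series of the tensors $\kappa(\cH_l(G),G^k)$ is $\exp(K_G(t+u)-K_G(t)-K_G(u))$. Therefore
$$\kappa(\cH_l(G),G^k)=\sum_\pi\bigotimes_{B\in\pi}\kappa_{|B|}(G),$$
where $\pi$ runs over the partitions of the $l+k$ legs in which every block meets both the first $l$ and the last $k$ legs. Write $\kappa_2=I+(\kappa_2-I)$. The terms containing only identities occur for $k=l$, and there are $l!$ of them. Every other term has a factor of norm $\tn{\cdot}\lesssim\e$, and its remaining factors have bounded norm.

Now contract $v$ with the blocks one after the other. Each block keeps a free leg, so Lemma \ref{tens}(i) gives the estimate in (ii). In (i) the tensor $v$ also keeps a free leg, and we use Lemma \ref{tens}(iii). The identity in (ii) is (\ref{expan}) for $\psi=\langle w,\cH_k\rangle$, because $\E\nabla^j\psi(G)=k!\,w\,1_{j=k}$.

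We turn to the kernels. Expand $G^{\otimes l}$ in diagrams, and call a connected component closed if all its inner legs are paired. Group the diagrams according to the set $B$ of vertices which lie in closed components. The sum over $B$ contributes $\E G^{\otimes B}$. Comparing with the recursion $y^{\otimes l}=\sum_B\E G^{\otimes B}\otimes\cH_{l-|B|}(y)$, we see that $\cH_l(G)$ is the sum over the diagrams without closed components. Every component $c$ therefore has a free inner leg, and $\tn c\lesssim1$. Contracting $v$ with the components successively gives $\tn U\lesssim\tn v$. It gives the same bound for the terms of $S$ with at least two components.

It remains to treat the terms of $S$ with a single component $c$, which has $m\geq2$ vertices. Choose a vertex with an unpaired inner leg. This vertex also has a paired one. Let $w$ be a tensor on the unpaired inner legs of $c$. Contracting $w$ with the chosen vertex multiplies its Hilbert norm by $O(\e)$. Contracting next with the other vertices, each adjacent to an earlier one, multiplies it by $O(1)$. So $c$ has norm $O(\e)$ between its inner and its outer legs, and $\|v\cdot c\|\lesssim\e\|v\|$. \qed

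We call a sequence $\tau=(\tau_m)_{m\geq2}$ of symmetric tensors \emph{admissible} if
\begin{itemize}
\item $\tn{\tau_2-I}\lesssim\e$ and $\tn{\tau_m}\lesssim\e$ for $m\geq3$;
\item for every $B$ there is a bounded $\nu$ such that $\|\tau_m\|\lesssim\e^B$ for each $m>\nu$.
\end{itemize}
By Lemma \ref{gam} and [C2], the cumulants of a regular vector form an admissible sequence. The converse holds up to any power of $\e$.

\begin{prop}\label{newton}
Let $G$ be regular, $\tau$ admissible and $k\geq1$. There is a polynomial map $T:\R^d\to\R^d$ of bounded degree such that $T(G)$ is regular and
$$\tn{\kappa_m(T(G))-\tau_m}\lesssim\e^k\qquad\mbox{for every }m\geq2 .$$
The coefficients of $T$ are fixed polynomial functions of finitely many $\tau_m$ and $\kappa_m(G)$. If $\tau_m=\kappa_m(G)$ for all $m$, then $T$ is the identity.
\end{prop}
\pf For $k=1$ take the identity. Suppose that $G_k=T(G)$ has been constructed for the exponent $k$, and put $v_m=\tau_m-\kappa_m(G_k)$. Both sequences are admissible, so there is a bounded $\nu$ with $\|v_m\|\lesssim\e^{k+1}$ for $m>\nu$. Define
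$$U=\sum_{m=2}^\nu\frac1{m!}\,v_m\cdot\cH_{m-1}^{G_k}(G_k),\qquad G_{k+1}=G_k+U .$$
By Lemma \ref{app}, $\tn U\lesssim\e^k$, and so $G_{k+1}$ is regular. Expand $\kappa_m(G_k+U)$ by multilinearity. By (\ref{joint}), the terms with at least two copies of $U$ are $O(\e^{2k})$ in the norm $\tn{\cdot}$. In the same norm, Lemma \ref{app}(i) shows that the linear term is
$$m\Sym\kappa(U,G_k^{m-1})=v_m1_{m\leq\nu}+O(\e^{k+1}).$$
Hence $\tn{\kappa_m(G_{k+1})-\tau_m}\lesssim\e^{k+1}$ for every $m$. The last two assertions are preserved at each step. \qed

\section{The interpolation}

From now on $\psi$ is a smooth function with bounded derivatives and $|\psi|\leq1$. We first prove an integration by parts estimate of any order whose cost does not depend on the dimension.

\begin{lemma}\label{ibp}
Let $G$ be regular and $Y=G+\sigma Z$. Then $Y$ is regular, and every Wiener polynomial $R$ with values in $(\R^d)^{\otimes k}$ satisfies
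$$|\E\langle R,\nabla^k\psi(Y)\rangle|\lesssim\|R\|_2 .$$
\end{lemma}
\pf The regularity follows from Lemma \ref{reg}(i). We use induction on $k$, the case $k=0$ being trivial. Let $\Lambda=\Lambda(Y)$ and $N=N(Y)$ act on the first leg of $R$, and put $u=\sum_bR_b\,D(-L)^{-1}Y^{(b)}$, where $b$ indexes this leg. By duality,
$$\E\langle\delta(u),\nabla^{k-1}\psi(Y)\rangle=\E\langle\Lambda R,\nabla^k\psi(Y)\rangle .$$
By (\ref{mult}) we have $\|\delta(u)\|_2\lesssim\|u\|_2\lesssim\|R\|_2$ and $\|NR\|_2\lesssim\e\|R\|_2$. The induction hypothesis gives
$$\E\langle R,\nabla^k\psi(Y)\rangle=-\E\langle NR,\nabla^k\psi(Y)\rangle+O(\|R\|_2).$$
We iterate this identity $j=3Ak$ times. In the remaining term we integrate by parts $k$ times with respect to $Z$ only. This gives
$$|\E\langle N^jR,\nabla^k\psi(Y)\rangle|\lesssim\sigma^{-k}\|N^jR\|_2\lesssim\sigma^{-k}\e^j\|R\|_2=\|R\|_2 .$$
\qed

The Gaussian perturbation can be removed by a truncation of the Stein--Malliavin matrix. It is the truncation of \cite{TY1}, taken here in the operator norm.

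\begin{lemma}\label{smooth}
If $G$ is regular, then $d_{TV}(G,G+\sigma Z)\lesssim\e^A$.
\end{lemma}
\pf Let $\Psi=\chi(\|N(G)\|_{op})$, where $\chi:\R_+\to[0,1]$ is Lipschitz, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Applying (\ref{mult}) $2A$ times to each basis vector of $\R^d$, we get
$$\E(1-\Psi)\leq4^{2A}\,\E\tr(NN^T)^A\lesssim d\e^{2A}\leq\e^A .$$
For $z\in\R^d$ put $u_z=\sum_b(\Psi\Lambda^{-1}z)_b\,D(-L)^{-1}G^{(b)}$, so that $\langle DG,u_z\rangle_H=\Psi z$. The map $\Lambda\mapsto\Psi\Lambda^{-1}$ is bounded and Lipschitz for the operator norm, with absolute constants. The Hilbert norms of $D\Lambda$, $D(-L)^{-1}G$ and $D^2(-L)^{-1}G$ are $O(\sqrt d)$ in $L^4$. By the chain rule and (\ref{div}), $\|\delta(u_z)\|_2\lesssim d|z|$. Consequently
$$\big|\E\,\Psi\big(\psi(G+\sigma z)-\psi(G)\big)\big|=\Big|\int_0^\sigma\E[\psi(G+tz)\delta(u_z)]\,dt\Big|\lesssim\sigma d|z| .$$
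It remains to average over $z=Z$ and to note that $\sigma d^{3/2}\leq\e^A$. \qed

Let now $F$ and $F'$ be regular, and put $\beta_m=\kappa_m(F')-\kappa_m(F)$. Fix a bounded integer $M\geq2$ such that
\begin{equation}\label{choiceM}
\|\beta_m\|\lesssim\e^A\qquad\mbox{for every }m>M .
\end{equation}
If both vectors satisfy [C1], then $M=2A(q+1)$ has this property, by (\ref{cum}) and $A\geq2$. We set
\begin{equation}\label{score}
\Delta^2=\sum_{m=2}^M\frac{\|\beta_m\|^2}{m!},\qquad S(y)=\sum_{m=2}^M\frac{\langle\beta_m,\cH_m^F(y)\rangle}{m!},\qquad\varrho=(\e\Delta+\e^A)(1+\Delta)^M .
\end{equation}

Realize $F$ and $F'$ on orthogonal subspaces. For $\theta\in\R$ write $s=\sin^2\theta$. We apply Proposition \ref{newton}, with $k=2A$ and with the same integers $\nu$ for all $\theta$, to
$$G=F\cos\theta+F'\sin\theta,\qquad\tau_m=\kappa_m(F)+s\beta_m .$$
We obtain uniformly regular vectors $G_\theta$ with $G_0=F$ and $G_{\pi/2}=F'$. Their kernels are trigonometric polynomials in $\theta$ of bounded degree. Let $p_\theta$ be the density of $Y_\theta=G_\theta+\sigma Z$, which is smooth in $(\theta,y)$. Put
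$$S_\theta=\sum_{m=2}^M\frac1{m!}\langle\beta_m,\cH_m^{Y_\theta}(Y_\theta)\rangle,\qquad V_\theta=S(Y_\theta)-s\Delta^2 .$$
The next result shows that $p_\theta$ almost solves the differential equation of a Gaussian shift family.

\begin{prop}\label{path}
Uniformly in $\theta$, we have $\E S_\theta^2=\Delta^2(1+O(\e))$, $\|V_\theta-S_\theta\|_2\lesssim\varrho$ and
\begin{align}
\int_{\R^d}|\partial_\theta p_\theta|\,dy&\lesssim\Delta+\e^A,\label{speed}\\
\int_{\R^d}\big|\partial_\theta p_\theta-\sin2\theta\,(S-s\Delta^2)\,p_\theta\big|\,dy&\lesssim\varrho .\label{ode}
\end{align}
\end{prop}
\pf The variance of $S_\theta$ is given by Lemma \ref{app}(ii). Since $\sqrt d\,(\e^{2A}+\sigma^2)\lesssim\e^A$, we have, in the Hilbert norm and for each $m$,
\begin{equation}\label{em}
e_m:=\kappa_m(Y_\theta)-\kappa_m(F)=s\beta_m+O(\e^A).
\end{equation}
The error is a trigonometric polynomial of bounded degree, and the bound holds for all real $\theta$. By Bernstein's inequality it can be differentiated:
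$$\partial_\theta\kappa_m(Y_\theta)=\sin2\theta\,\beta_m+O(\e^A).$$
For the same reason, $\dot G_\theta=\partial_\theta G_\theta$ satisfies $\|\dot G_\theta\|_2\lesssim\sqrt d$.

We expand $\partial_\theta\E\psi(Y_\theta)=\E\langle\dot G_\theta,\nabla\psi(Y_\theta)\rangle$ by (\ref{expan}), with $\Gamma$ associated to $Y_\theta$. Since $\dot G_\theta$ is centered and $\partial_\theta\kappa_m(Y_\theta)=m\Sym\kappa(\dot G_\theta,Y_\theta^{m-1})$, we get
$$\partial_\theta\E\psi(Y_\theta)=\sum_{m=2}^{\nu}\frac1{m!}\langle\partial_\theta\kappa_m(Y_\theta),\E\nabla^m\psi(Y_\theta)\rangle+\E\langle\Gamma^\nu\dot G_\theta,\nabla^{\nu+1}\psi(Y_\theta)\rangle .$$
For a bounded $\nu\geq M$ large enough, the last term is $O(\e^A)$ by (\ref{decay}) and Lemma \ref{ibp}. The same lemma gives $\|\E\nabla^m\psi(Y_\theta)\|\lesssim1$. Using (\ref{choiceM}), we arrive at
\begin{equation}\label{der}
\partial_\theta\E\psi(Y_\theta)=\sin2\theta\sum_{m=2}^M\frac1{m!}\langle\beta_m,\E\nabla^m\psi(Y_\theta)\rangle+O(\e^A).
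\end{equation}
This proves (\ref{speed}). Next we apply (\ref{expan}) to $R=S_\theta$. Lemma \ref{app}(ii) evaluates the coefficients, and the remainder is treated as before. Thus
\begin{equation}\label{der2}
\E[S_\theta\psi(Y_\theta)]=\sum_{m=2}^M\frac1{m!}\langle\beta_m,\E\nabla^m\psi(Y_\theta)\rangle+O(\e\Delta).
\end{equation}

It remains to compare $S_\theta$ with $V_\theta$. Let $b_j=\sum_\pi\bigotimes_{B\in\pi}e_{|B|}$, where $\pi$ runs over the partitions of $j$ legs into blocks of size at least two. These tensors are the coefficients of $\exp(K_{Y_\theta}-K_F)$, so (\ref{appell}) gives
$$\langle\beta_m,\cH_m^F\rangle-\langle\beta_m,\cH_m^{Y_\theta}\rangle=\sum_{j=2}^m\binom mj\langle\beta_m\cdot b_j,\cH_{m-j}^{Y_\theta}\rangle .$$
We have $\tn{\beta_m}\lesssim\e$ by Lemma \ref{gam}, and $\|e_j\|\lesssim\Delta+\e^A$ by (\ref{em}). For $j<m$, Lemma \ref{tens}(i) gives $\|\beta_m\cdot b_j\|\lesssim\e\|b_j\|\lesssim\varrho$. For $j=m$, the partitions with at least two blocks also contribute $O(\varrho)$: we contract $\beta_m$ with one block and then use the Cauchy--Schwarz inequality. After summation over $m$, the partitions with one block contribute
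$$\sum_{m=2}^M\frac1{m!}\langle\beta_m,e_m\rangle=s\Delta^2+O(\Delta\e^A).$$
By Lemma \ref{app}(ii) we conclude that $\|V_\theta-S_\theta\|_2\lesssim\varrho$. Together with (\ref{der}) and (\ref{der2}), this gives (\ref{ode}). \qed

\section{The asymptotic expansion and the approximate density}

We can now prove the comparison theorem. Besides the distance between the two laws, it identifies their likelihood ratio.

\begin{theorem}\label{main}
Assume that $F$ and $F'$ satisfy {\rm [C1]}, {\rm [C2]}, and let $M$ and $\Delta$ be given by (\ref{delta}). Then (\ref{two}) and (\ref{profile}) hold, with constants depending only on $q$ and $A$. Moreover, let $\mu,\mu'$ be the laws of $F,F'$, and let $\ell=S-\Delta^2/2$ with $S$ from (\ref{score}). Then
\begin{equation}\label{lr}
\int_{\R^d}\frac{|d\mu'-e^{\ell}d\mu|}{\max(1,e^\ell)}\leq C(\e\Delta+\e^A)(1+\Delta)^M .
\end{equation}
\end{theorem}
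\pf We only use that $F$ and $F'$ are regular and that $M$ satisfies (\ref{choiceM}). We may suppose that $\e$ is smaller than a fixed constant, since otherwise the assertions hold with a large $C$. By Lemma \ref{smooth}, replacing $\mu,\mu'$ by the densities $p_0,p_{\pi/2}$ costs $O(\e^A)$. The upper bound in (\ref{two}) is then a consequence of (\ref{speed}).

\smallskip
{\it The likelihood ratio.} Put
$$w_\theta=\min(1,e^\ell)\,e^{-sS+s^2\Delta^2/2}=\min(1,e^\ell)\,e^{-s\ell-s(1-s)\Delta^2/2}\leq1 .$$
The derivative $\partial_\theta(w_\theta p_\theta)$ is $w_\theta$ times the function whose $L^1$ norm is estimated in (\ref{ode}). Integration over $[0,\pi/2]$ gives
$$\int\min(1,e^\ell)\,|e^{-\ell}p_{\pi/2}-p_0|\,dy\lesssim\varrho,$$
which is (\ref{lr}). In particular, the negative part of $p_{\pi/2}-p_0$ on $\{\ell>0\}$ and its positive part on $\{\ell\leq0\}$ have integrals $O(\varrho)$. Using (\ref{ode}) again, we obtain
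\begin{align}
d_{TV}(F,F')&=\int_{\{\ell>0\}}(p_{\pi/2}-p_0)\,dy+O(\varrho)\nonumber\\
&=\int_0^{\pi/2}\E[V_\theta1_{V_\theta>a_\theta}]\sin2\theta\,d\theta+O(\varrho),\qquad a_\theta=(\tfrac12-s)\Delta^2 .\label{tv}
\end{align}

{\it Proof of (\ref{profile}).} If $\Delta\leq\e$, both terms in (\ref{profile}) are $O(\e)$. Suppose that $\e\leq\Delta\leq\Delta_0:=3\sqrt{\log(1/\e)}$, and put $\eta=\e(1+\Delta)^{M+1}$. Then $\eta\lesssim1$ and $\varrho\lesssim\min(\eta,\Delta)$.

Let $V=V_\theta-\E V_\theta$. Since $S_\theta$ is centered, Proposition \ref{path} gives
$$|\E V_\theta|\lesssim\eta,\qquad\|V\|_2\lesssim\Delta,\qquad\E V^2=\Delta^2+O(\Delta\eta).$$
By the same proposition and Lemma \ref{app}(iii), the kernels of $V$ of order at least two have norm $\tn{\cdot}\lesssim\eta$. The nonconstant part of $\langle DV,D(-L)^{-1}V\rangle_H$ consists of contractions of two kernels, at least one of which keeps a free leg. Lemma \ref{tens}(i) therefore yields
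$$\|\langle DV,D(-L)^{-1}V\rangle_H-\Delta^2\|_2\lesssim\Delta\eta .$$
By (\ref{stein}), the law of $V_\theta$ is at Wasserstein distance $O(\eta)$ and Kolmogorov distance $O(\eta/\Delta)$ from the centered normal law with variance $\Delta^2$. Since $x1_{x>a}=(x-a)_++a1_{x>a}$,
$$\E[V_\theta1_{V_\theta>a_\theta}]=\Delta\,\Phi'\big((\tfrac12-s)\Delta\big)+O\big(\eta(1+\Delta)\big).$$
We insert this in (\ref{tv}) and use $ds=\sin2\theta\,d\theta$. The main term integrates to $2\Phi(\Delta/2)-1$, and the error is $O(\e(1+\Delta_0)^{M+2})$. This proves (\ref{profile}) for $\Delta\leq\Delta_0$.

If $\Delta>\Delta_0$, consider the regular vectors $tF+\sqrt{1-t^2}Z$ and $tF'+\sqrt{1-t^2}Z$. Their cumulants differ by $t^m\beta_m$, so for some $t\in(0,1)$ their cumulant distance equals $\Delta_0$. Their total variation distance is at most $d_{TV}(F,F')$. Since $2\Phi(\Delta_0/2)-1\geq1-\e$, (\ref{profile}) follows in this case too.

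\smallskip
{\it The lower bound in (\ref{two}).} By hypercontractivity, $\E(S_\theta)_+=\frac12\E|S_\theta|\geq c\Delta$. Also $x1_{x>a}\geq x_+-|a|$. For $\Delta\leq1$, formula (\ref{tv}) thus gives
$$d_{TV}(F,F')\geq c\Delta-\Delta^2-C\e\Delta-C\e^A .$$
This is the required bound when $\Delta$ is less than a small constant. For larger $\Delta$ it follows from (\ref{profile}). \qed

Comparing $F$ with a vector whose cumulants of order greater than $K$ are negligible gives the expansion of order $K$.

\begin{theorem}\label{cf}
Assume {\rm [C1]}, {\rm [C2]}, and let $2\leq K\leq M=2A(q+1)$. There is a polynomial map $T_K:\R^d\to\R^d$ of bounded degree, whose coefficients are fixed polynomial functions of $\kappa_2(F),\ldots,\kappa_K(F)$, such that (\ref{two}) and (\ref{profile}) hold for $d_{TV}(F,T_K(Z))$ with $\Delta$ replaced by
$$\Delta_K=\Big(\sum_{m=K+1}^M\frac1{m!}\|\kappa_m(F)\|^2\Big)^{1/2}.$$
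In particular, $d_{TV}(F,T_M(Z))\leq C\e^A$.
\end{theorem}
\pf Apply Proposition \ref{newton} with $G=Z$, $\tau_m=\kappa_m(F)1_{m\leq K}$ and $k=2A$. The vector $F'=T_K(Z)$ is regular, and $\beta_m=-\kappa_m(F)1_{m>K}+O(\e^A)$ in the Hilbert norm for every $m$. Hence (\ref{choiceM}) holds and $\Delta=\Delta_K+O(\e^A)$. The proof of Theorem \ref{main} applies. \qed

\begin{remark}\rm
\begin{itemize}
\item Suppose that $F$ has identity covariance. Then $T_2$ is the identity. The first step in the construction of $T_3$ is the classical Cornish--Fisher map $z\mapsto z+\frac16\kappa_3(F)\cdot(z\otimes z-I)$.
\item Let $d$ be fixed and let $F'$ be one of the vectors in the Fourth Moment Theorem, with $\kappa$ the sum of the fourth cumulants of its components. Then one may take $\e=C\kappa^{1/4}$. For $F=Z$ the polynomials $\cH_m^F$ are the Hermite tensors, and (\ref{lr}) is an expansion around the Gaussian law. The cubic term of $S$ is the usual second order correction.
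\end{itemize}
\end{remark}

To describe the density, we need to know that conditional expectations are almost polynomials.

\begin{lemma}\label{cond}
Let $Y$ be as in Lemma \ref{ibp}, let $R$ be a real Wiener polynomial and let $B\geq1$ be an integer. There is a polynomial $P$ on $\R^d$, of bounded degree, such that
$$\|P(Y)\|_2\lesssim\|R\|_2,\qquad\|\E(R|Y)-P(Y)\|_2\lesssim\e^B\|R\|_2 .$$
Its coefficients are fixed polynomial functions of finitely many joint moments of $R$ and $Y$.
\end{lemma}
\pf We construct $R_j$, differing from $R$ by a polynomial in $Y$, such that $\|R_j\|_2\lesssim\|R\|_2$ and
$$\|\kappa(R_j,Y^k)\|\lesssim\e^j\|R\|_2\qquad\mbox{for every }k\geq0 .$$
By (\ref{decay}) we can take $R_0=R$. Given $R_j$, the same estimate provides a bounded $\nu$ such that these cumulants are $O(\e^{j+1}\|R\|_2)$ for $k\geq\nu$. By Lemma \ref{app}(ii) we can then take
$$R_{j+1}=R_j-\sum_{k<\nu}\frac1{k!}\langle\kappa(R_j,Y^k),\cH_k^Y(Y)\rangle .$$
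Now (\ref{expan}), (\ref{decay}) and Lemma \ref{ibp} give $|\E R_{3B}\psi(Y)|\lesssim\e^{3B}\|R\|_2$ for every $\psi$. So $X=\E(R_{3B}|Y)$ satisfies $\|X\|_1\lesssim\e^{3B}\|R\|_2$. By hypercontractivity $\|X\|_4\lesssim\|R\|_2$. We conclude by $\|X\|_2\leq\|X\|_1^{1/3}\|X\|_4^{2/3}$. \qed

\begin{theorem}\label{dens}
Assume {\rm [C1]}, {\rm [C2]}, and let $p_F$ be the density of the absolutely continuous part of the law of $F$. There is a polynomial $P_F$ on $\R^d$ such that
$$\PP\Big(\big|p_F(F)\,e^{-P_F(F)}-1\big|>\e^{A/2}\Big)\leq C\e^{A/2}.$$
The constant $C$ and the degree of $P_F$ are bounded in terms of $q$ and $A$. The polynomial depends on $F$ only through its cumulants of bounded order.
\end{theorem}
\pf Here the uncorrected interpolation is enough. Let $Z'$ be another independent standard Gaussian vector. Put $G_\theta=Z'\cos\theta+F\sin\theta$ and $Y_\theta=G_\theta+\sigma Z$, and let $p_\theta$ be the density of $Y_\theta$. It is smooth and positive. Differentiating the Gaussian convolution gives
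$$\nabla\log p_\theta(Y_\theta)=-\sigma^{-1}\E(Z|Y_\theta),\qquad(\partial_\theta\log p_\theta)(Y_\theta)=\sigma^{-1}\E\big(\langle\dot G_\theta,Z\rangle|Y_\theta\big).$$
Write $Y=Y_{\pi/2}$ and $p=p_{\pi/2}$. Along each trajectory,
$$\log p(Y)=\log p_0(Y_0)+\int_0^{\pi/2}\Big((\partial_\theta\log p_\theta)(Y_\theta)+\langle\dot G_\theta,\nabla\log p_\theta(Y_\theta)\rangle\Big)d\theta .$$
The first term is a quadratic polynomial in $Y_0$. In the integral we replace the conditional expectations, coordinate by coordinate, by the polynomials of Lemma \ref{cond} with $B=5A$. Since $d/\sigma\leq\e^{-4A}$, this produces a Wiener polynomial $R$ of bounded degree with
$$\|R\|_2\lesssim\e^{-4A},\qquad\E|\log p(Y)-R|\lesssim\e^A .$$
We condition on $Y$ and apply the lemma once more. We obtain a polynomial $P_F$ such that $\E|\log p(Y)-P_F(Y)|\lesssim\e^A$. Only moments of $F$ of bounded order enter this construction.

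By Lemma \ref{smooth}, $\E|p_F(Y)/p(Y)-1|=\int|p_F-p|\,dy\lesssim\e^A$. Markov's inequality now shows that the set $\{y:|p_F(y)e^{-P_F(y)}-1|>\e^{A/2}\}$ has probability $O(\e^{A/2})$ under the law of $Y$. By Lemma \ref{smooth}, the same is true under the law of $F$. \qed

\begin{remark}\rm
The approximation in Theorem \ref{dens} holds where $F$ takes its typical values, and no uniform bound on $\R^d$ is claimed. The constants in the three theorems grow quickly with $A$. In particular, the results do not cover the case where $\e(F)$ tends to zero more slowly than every negative power of $d$.
\end{remark}

\section{Examples}

We consider high-dimensional versions of the variations of stationary Gaussian sequences studied in \cite{TY1}. In this section $p$ is an integer which tends to infinity, and $\gamma>0$ is fixed. Constants may also depend on $\gamma$ and on the covariance function $\rho$.

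\subsection{Mixed Hermite variations and Wishart tensors}

Let $X^1,\ldots,X^p$ be independent copies of a centered stationary Gaussian sequence with unit variance. We assume that its covariance $\rho$ is nonnegative and summable. Fix $q\geq2$. For every multi-index $\alpha\in\mathbb N^p$ with $|\alpha|=q$, put
\begin{equation}\label{herm}
F^{(\alpha)}=\frac1{\sqrt{\alpha!\,v_n}}\sum_{k=1}^n\prod_{i=1}^pH_{\alpha_i}(X_k^i),\qquad v_n=\sum_{k,l=1}^n\rho(k-l)^q\asymp n,
\end{equation}
where $H_j$ is the monic Hermite polynomial. The vector $F$ has identity covariance and dimension $d=\binom{p+q-1}{q}\leq p^q$. For independent observations it is the Wick ordered Wishart tensor of order $q$.

\begin{corollary}\label{tensor}
Suppose that $n\geq p^{q-1+\gamma}$. Then Theorems \ref{main}--\ref{dens} apply to (\ref{herm}), for $A$ and $p$ large enough. Let $K\geq2$, and let $m$ be the least integer greater than $K$ for which $qm$ is even. Then
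$$d_{TV}(F,T_K(Z))\to0\quad\mbox{if and only if}\quad n\,p^{-\frac{qm}{2m-4}}\to\infty,$$
and the distance tends to one if and only if this ratio tends to zero.
\end{corollary}
\pf Write $H=\R^p\otimes H_0$ and $X_k^i=W(e_i\otimes h_k)$. Identify $\R^d$ with the symmetric tensors of order $q$ on $\R^p$. Then $F=I_q(\Pi\otimes h)/\sqrt{q!}$, where $\Pi$ is the symmetrization map on $(\R^p)^{\otimes q}$ and $h=v_n^{-1/2}\sum_kh_k^{\otimes q}$.

Let $J$ be a set of $r$ inner legs, $1\leq r\leq q-1$. We have $\|\Pi\|_J\leq p^{(q-r)/2}$. The Gram matrices of the families $(h_k^{\otimes r})_k$ and $(h_k^{\otimes(q-r)})_k$ have norm at most $\sum_l\rho(l)$, so $\|h\|_J\lesssim n^{-1/2}$. By Lemma \ref{reg}(iii),
$$\e(F)\lesssim\sqrt{p^{q-1}/n}\leq p^{-\gamma/2}.$$
Hence [C1] and [C2] hold for large $p$, with $\e=Cp^{-\gamma/2}$ and any $A>2q/\gamma$.

For $j\geq3$, the cumulant $\kappa_j(F)$ is a sum over the connected complete pairings of $j$ groups of $q$ legs. Such pairings exist exactly when $qj$ is even. Each of them contributes the product of a scalar and a tensor.

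The scalar is $(q!v_n)^{-j/2}\sum_{k_1,\ldots,k_j}\prod\rho(k_a-k_b)$, where the product is over the pairs. It is of order $n^{1-j/2}$. The upper bound follows by keeping the factors along a spanning tree, and the lower bound by keeping the terms with $k_1=\cdots=k_j$. The tensor is a product of $qj/2$ identity matrices of size $p$, symmetrized within each group. Its entries are nonnegative and its squared norm is of order $p^{qj/2}$. Therefore
\begin{equation}\label{size}
\|\kappa_j(F)\|^2\asymp p^{qj/2}n^{2-j}\quad\mbox{if $qj$ is even},\qquad\kappa_j(F)=0\quad\mbox{otherwise}.
\end{equation}
Take $A$ so large that $M\geq m$. Since $p^{q/2}/n\to0$, we get $\Delta_K^2\asymp p^{qm/2}n^{2-m}$. We conclude by Theorem \ref{cf}. \qed

For $q=2$ the thresholds are $p^3,p^2,p^{5/3},\ldots$. These are the scales found in \cite{CW}, here with dependent observations and with a converse at each order. For $q\geq3$ only finitely many transitions occur in the range of the corollary. They are at $p^3$ and $p^{9/4}$ for $q=3$, and at $p^6$, $p^4$ and $p^{10/3}$ for $q=4$. For $q\geq5$ the map $T_4$ suffices in the whole range.

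\subsection{The range of validity}

The exponent $q-1$ in Corollary \ref{tensor} cannot be lowered. Indeed, $F$ is a polynomial function of $np$ real variables. If $n<p^{q-1}/q!$, then $np<d$, the law of $F$ is singular, and Theorem \ref{dens} fails.

For $q\geq3$ the comparison by cumulants fails as well. Take independent observations, and let $F$ and $F'$ be the vectors (\ref{herm}) with $n$ and $n+1$ terms, where $p^{q/2+\gamma}\leq n<p^{q-1}/q!$. The cumulant of order $j$ is proportional to $n^{1-j/2}$. By the computation leading to (\ref{size}),
$$\|\kappa_j(F')-\kappa_j(F)\|^2\lesssim(p^{q/2}/n)^j\to0\qquad\mbox{for every }j .$$
Nevertheless $d_{TV}(F,F')=1$.

To see this, let $\mathcal V_n$ be the Zariski closure of the range of the sum of $n$ terms. It is irreducible, and $\mathcal V_n+x\subset\mathcal V_{n+1}$ for $x\in\mathcal V_1$. If the dimensions of $\mathcal V_n$ and $\mathcal V_{n+1}$ were equal, these inclusions would be equalities. The translations preserving $\mathcal V_n$ form a linear space, which would then contain $\mathcal V_1-\mathcal V_1$. This set spans $\R^d$ because the covariance is invertible. We would get $\mathcal V_n=\R^d$, in contradiction with $np<d$. So the dimension increases strictly, and the law of $F'$ gives no mass to the variety which carries $F$.

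Thus [C1] cannot be replaced by the decay of the cumulants.

\subsection{Wishart matrices with arbitrary correlation}

Let $X$ be a $p\times n$ matrix whose rows are independent centered Gaussian vectors with covariance $\Sigma$. In the space of symmetric matrices with the Hilbert--Schmidt product, consider
$$F_\Sigma=\frac{XX^T-(\tr\Sigma)I}{\sqrt{2\tr\Sigma^2}},\qquad\pi_m(\Sigma)=\frac{\tr\Sigma^m}{(\tr\Sigma^2)^{m/2}} .$$

\begin{corollary}
Let $\Sigma$ and $\Sigma'$, of possibly different sizes, both satisfy $\tr\Sigma^2\geq p^{1+\gamma}\|\Sigma\|_{op}^2$. There is an integer $M$, depending only on $\gamma$, such that, uniformly as $p\to\infty$,
$$d_{TV}(F_\Sigma,F_{\Sigma'})=2\Phi\Big(\frac12\Big[\sum_{m=3}^M\frac{p^m}{2m}\big(\pi_m(\Sigma)-\pi_m(\Sigma')\big)^2\Big]^{1/2}\Big)-1+o(1).$$
\end{corollary}
\pf The vector $F_\Sigma$ has identity covariance. Its kernel is $\Pi\otimes h/\sqrt2$ as above, where $h$ has the same nonzero eigenvalues as $\Sigma/\sqrt{\tr\Sigma^2}$. Hence $\e(F_\Sigma)\lesssim p^{-\gamma/2}$. For a symmetric matrix $u$ and $m\geq2$,
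$$\langle\kappa_m(F_\Sigma),u^{\otimes m}\rangle=2^{m/2-1}(m-1)!\,\pi_m(\Sigma)\tr u^m .$$
Let $t_m$ be the symmetric tensor of the form $\tr u^m$. Then $m!\|t_m\|^2$ is the variance of the projection of $\tr Z^m$ on the $m$th chaos. Here $Z$ is the standard Gaussian symmetric matrix, whose off-diagonal entries have variance $\frac12$.

For $m\geq3$, the closed walks with $m$ distinct vertices form $p(p-1)\cdots(p-m+1)/(2m)$ cycles, each counted $2m$ times. The other walks contribute $O(p^{m-1})$ to the variance. So $m!\|t_m\|^2=2m\,2^{-m}p^m(1+O(1/p))$. It follows that $\Delta^2$ is the sum in the statement multiplied by $1+O(1/p)$, and we apply (\ref{profile}). \qed

The same proof applies when $F_{\Sigma'}$ is replaced by $Z$ and $\pi_m(\Sigma')$ by zero. For $\Sigma=I$ and $n\asymp p^3$ this is the transition curve of R\'acz and Richey \cite{RR}. If the rows are increments of independent fractional Brownian motions with Hurst index $\mathsf h<\frac34$, then $\|\Sigma\|_{op}\leq C_{\mathsf h}\,n^{\max(0,2\mathsf h-1)}$ and $\tr\Sigma^2\geq n$. The corollary therefore applies for $p\leq n^b$, for any fixed $b<\min(1,3-4\mathsf h)$.

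\section{Appendix: Elements from Malliavin calculus}

We collect the standard facts used above. They can be found in \cite{N}, \cite{Ja}, \cite{PeTa}.

Multiple integrals of different orders are orthogonal, and $\E\|I_j(f)\|^2=j!\|f\|^2$ for $f\in\mathcal K\otimes H^{\odot j}$. We have $DI_j(f)=jI_{j-1}(f)$, where one inner leg of $f$ is left free. For $j\geq1$ we have $(-L)^{-1}I_j(f)=I_j(f)/j$, and $(-L)^{-1}$ annihilates constants. The divergence $\delta$ is the adjoint of $D$, and
\begin{equation}\label{div}
\|\delta(u)\|_2^2\leq\|u\|_2^2+\|Du\|_2^2 .
\end{equation}
On Wiener polynomials of a given degree, $D$, $\delta$ and $(-L)^{-1}$ are therefore bounded in $L^2$. By hypercontractivity, all the norms $\|\cdot\|_r$ with $1\leq r<\infty$ are equivalent on these polynomials. In both statements the constants do not depend on $H$ or on $\mathcal K$. The chain rule for $D$ holds for Lipschitz functions. Since $R-\E R=\delta D(-L)^{-1}R$, duality gives
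\begin{equation}\label{cov}
\E[R\psi(G)]=\E R\;\E\psi(G)+\E\big[\langle D(-L)^{-1}R,DG\rangle_H\cdot\nabla\psi(G)\big].
\end{equation}

A \emph{diagram} on the kernels $f_1,\ldots,f_m$, called its vertices, is a set of disjoint pairs of inner legs, each pair joining two different vertices. Its value is the tensor obtained by contracting the paired legs. The product of the multiple integrals of $f_1,\ldots,f_m$ is the sum, over all diagrams, of the multiple integrals of these values. Their joint cumulant is the sum of the values of the connected diagrams in which every inner leg is paired.

Finally, let $V$ be a real centered Wiener polynomial and let $\xi$ be standard normal. By Theorem 3.1 in \cite{NP1}, the Wasserstein and Kolmogorov distances satisfy
\begin{equation}\label{stein}
\max\big(d_W(V,\xi),d_{Kol}(V,\xi)\big)\leq\|1-\langle DV,D(-L)^{-1}V\rangle_H\|_2 .
\end{equation}

\end{document}
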